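\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathsf S}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\tF}{\tilde F}
\newcommand{\tV}{\tilde V}

\title{One measurement of a time-dependent confounder can be enough:\\
causal inference from continuous event records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A treatment that is started and stopped in continuous time is usually confounded by covariates that move between their measurements. Standard corrections require either the covariate values at every decision or a structural model for the treatment effect. We show that, if the covariates follow a diffusion with unknown smooth coefficients, one measurement per subject is generically enough. The dates of treatment changes and of death must be recorded, and either the ages at measurement must be staggered or the dynamics must not depend on age.

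For Markovian covariates, we give a necessary and sufficient condition for a counterfactual mean to be identified. We then add a latent finite-state process, which makes the covariates non-Markovian and may itself be a confounder if it affects their volatility. A rank condition and one variable from the subject's past identify the whole counterfactual law under static and dynamic regimes. In every dimension, the rank condition holds for almost every hazard function. We construct a root-$n$ consistent, asymptotically normal estimator that uses no parametric model. In contrast, when the dynamics depend on age, no number of visits at common ages guarantees identification.
\end{abstract}

\section{Introduction and motivation}\label{s:intro}

This paper asks how often a time-dependent confounder has to be measured if the effect of a continuously varying treatment is to be learned without a model for that effect. For a large nonparametric class of processes, the answer is once. The times of later events carry enough information to recover how the confounder moves, how it responds to treatment and how it drives treatment. We begin with what is already known.

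\subsection{Review of approaches to treatments that vary between measurements}

The g-formula of Robins (1986) adjusts for the confounder history at each treatment decision. Continuous-time theories keep the requirement that this history be available [Lok (2008), Rytgaard, Gerds and van der Laan (2022), Ryalen, Stensrud and R{\o}ysland (2026), Ohlendorff et al.\ (2026)]. Sun and Crawford (2022) treat general fully observed trajectories and leave discrete observation for further work. Sun and Crawford (2023) compute, in a linear model, the bias that results from applying the g-formula on a grid of visits.

Our starting point is Zhang, Joffe and Small (2011). They assume the deterministic model $Y_t=Y^0_t+\Psi\int_0^tA_s\,ds$, where $Y^0$ is the untreated outcome. They show that g-estimation at the visits is valid if treatment is sequentially randomized in continuous time and the process is Markovian. For certain non-Markovian processes, they adapt the controlling-the-future method of Joffe and Robins (2009). They note that their argument fails when a time-varying covariate modifies the treatment effect, and they list determinism among its limitations. The question left open is whether the effect can be identified once the structural model is removed.

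Other approaches to unseen confounders bring in further information or structure. They use proxies at every decision [Ying et al.\ (2023)], an instrument process [Pennig, Mogensen and Kilbertus (2026)], a latent state that can be reconstructed from the observed outcome history [Wendland, Freitag and Kschischo (2026)], or proportional hazards with time-constant heterogeneity [Abbring and van den Berg (2003)]. Hazards driven by a diffusing risk factor go back to Woodbury and Manton (1977). Yashin and Manton (1997) review parametric versions in which the risk factor is partly or wholly unobserved. We know of no earlier nonparametric identification of the continuous-time g-formula from a single measurement of a moving confounder.

\subsection{Examples of studies with sparse covariates and dated events}

\begin{example}[Diarrhea and children's height]
In the Bangladesh survey analyzed by Zhang, Joffe and Small (2011), families reported episodes of diarrhea between interviews, whereas height and weight were measured in only three rounds. The children were between three and six years old, so the measurements are spread out on the scale of age.
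\end{example}

\begin{example}[Biobanks linked to registries]
Many large cohorts measure biomarkers once, at recruitment, on people of widely varying ages. Prescriptions and deaths are then obtained with exact dates from registries. The biomarker values that prompt the later prescriptions are never seen.
\end{example}

\subsection{A model for the process and for the data}\label{s:model}

Let $t$ denote age, let $x\in\R^d$ denote a covariate value and write $z=(t,x)$. The symbol $\nabla$ refers to $x$ only, and $C_b^\infty$ is the class of smooth functions that are bounded together with each derivative. We call a smooth function \emph{tempered} if it and each derivative are $O(e^{r|x|})$ for some $r$, uniformly in the other variables. We call it \emph{rapid} if they are $O(e^{-r|x|})$ for every $r$. Fix a bounded open interval $I$ of ages, put $\Omega=I\times\R^d$, and fix a length of follow-up $c>0$. A \emph{model} is a specification that satisfies the following.

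\begin{itemize}
\item[(a1)] Until death at age $T$, a subject has covariates $L_t\in\R^d$, a treatment $A_t\in\{0,1\}$ and a latent state $J_t\in\{1,\dots,q\}$. The covariates obey $dL_t=b\,dt+\sigma\,dW_t$. The treatment switches at rate $\lambda$, the latent state jumps to $k$ at rate $\nu_k$, and death occurs at rate $\mu$. These events are generated by Poisson measures that are independent of each other and of the Brownian motion $W$. The coefficients $b,\sigma,\lambda,\nu_k,\mu$ are unknown $C_b^\infty$ functions of $(t,L_t,A_t,J_t)$.

\item[(a2)] A \emph{regime} $(\alpha,\kappa)$ sets the treatment at entry to $\alpha$ and replaces $\lambda$ by a given nonnegative $C_b^\infty$ function $\kappa(t,L_t,A_t)$. The other equations are unchanged, and their solution is the counterfactual process.

\item[(a3)] A subject enters alive at age $U$. We observe $X=(U,L_U,A_U,B)$, where $B$ takes finitely many values. We also observe the \emph{record}, which consists of the times of all treatment switches and of death in $[U,U+c]$. Given $X$ and $J_U$, the future follows (a1). The variable $X$ has a density $p$ that is positive whenever $U\in I$.

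\item[(a4)] Let $M_a(z)$ be the matrix of probabilities $P(J_U=j\mid U=t,L_U=x,A_U=a,B)$, with one row for each value of $B$ and one column for each $j$. On $\Omega$, $M_a$ is tempered and has a tempered left inverse.
\end{itemize}

Taking $\kappa=0$ gives the regimes ``always treat'' and ``never treat.'' The matrix $\Sigma=\sigma\sigma^T$ may be singular and the rates may vanish, so studies without deaths and treatments that are never stopped are included. Treatment may change the drift, the volatility and the mortality in any way that depends smoothly on the current state. No rank preservation is assumed.

If $\lambda$ does not depend on $J_t$, decisions are based on age, the current covariates and treatment, and independent noise. We refer to this as \emph{sequential randomization}. If $q=1$, then $(L,A)$ is Markovian, $B$ is not needed and (a4) is automatic. If $q>1$, then $B$ is any feature of the past that is informative about $J_U$, such as a categorized earlier measurement or the recent treatment history.

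Assumption (a3) requires staggered entry ages. If the coefficients do not depend on $t$, all subjects may instead be measured at time zero: attaching an artificial independent $U$ to each subject produces data that satisfy (a3). All our positive results therefore cover this design as well.

\subsection{The difficulty and how the record resolves it}\label{s:idea}

With probability one, the confounder is unobserved at every treatment switch, so there is no decision at which we can adjust for it directly. Consider instead, for $q=1$, the probability $H_s(z,a)$ that a subject who enters in state $(z,a)$ has no event during the next $s$ years. This is an observable regression function, and it solves the backward equation
\begin{equation}\label{eq:idea}
\partial_sH_s=\partial_tH_s+b\cdot\nabla H_s+\tfrac12\Sigma:\nabla^2H_s-(\lambda+\mu)H_s ,
\end{equation}
where the colon is the trace inner product. At a fixed $(z,a)$, each $s\in[0,c]$ gives one linear equation in the same finitely many unknowns. This suggests that the dynamics of $L$ can be found although no increment of $L$ is ever seen.

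The link between predictions at different times and the marker dynamics is the consistency condition of Jewell and Nielsen (1993). Solving pointwise for the coefficients of a differential equation from a family of its solutions is a known device in inverse problems [Bal and Uhlmann (2013)]. A recent preprint applies it to the forward equation, given the marginal laws of a diffusion at all times [arXiv:2612.19814]. Another reconstructs a scalar diffusion from exit data [arXiv:2612.37289]. In our problem the solutions cannot be chosen, they may be mixed over latent states, and the target is a process that was never run.

The rest of the paper proceeds as follows. Section~\ref{s:markov} characterizes the identified counterfactual means when $q=1$, and shows that visits at common ages cannot replace staggering. Section~\ref{s:latent} treats latent states and unmeasured confounding, and proves that the required rank condition is generic. Section~\ref{s:est} gives root-$n$ inference, and Section~\ref{s:concl} discusses limitations. The proofs are in the appendices.

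\section{Identification when the covariates are Markovian}\label{s:markov}

\subsection{Notation for the factual and counterfactual processes}

We regard a function of $(z,a,j)$ as an $\R^{2q}$-valued function of $z$, and a rate as a diagonal matrix. Put $\sS F(z,a,j)=F(z,1-a,j)$ and
\[
\cL_0F=\partial_tF+b\cdot\nabla F+\tfrac12\Sigma:\nabla^2F+\sum_k\nu_k\{F(z,a,k)-F\}-\mu F .
\]
The factual process, the counterfactual process and the process killed at the first switch have the respective generators
\[
\cL=\cL_0+\lambda(\sS-1),\qquad \cL^\kappa=\cL_0+\kappa(\sS-1),\qquad \cK=\cL_0-\lambda .
\]
For a given $f(z,a)\in C_b^\infty$, the outcome after $s$ years is
\[
Y_s=f(U+s,L_{U+s},A_{U+s})\,1(T>U+s).
\]
Thus $f=1$ gives survival, and other choices give outcomes such as height. By It\^o's formula, the counterfactual mean of $Y_s$, given the state just after treatment is assigned at entry, is
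\begin{equation}\label{eq:g}
V_s=e^{s\cL^\kappa}f .
\end{equation}
This is the continuous-time g-formula. We study it at the ages covered by the design, that is, on
\[
\cD=\{(s,z):s\ge0,\ [t,t+s]\subset I\}.
\]

\subsection{A necessary and sufficient condition}

Let $q=1$. For $k\ge0$ and nonnegative $s_0,\dots,s_k$ with sum less than $c$, let
\begin{equation}\label{eq:H}
H_{s_0,\dots,s_k}=e^{s_0\cK}\lambda\sS\,e^{s_1\cK}\cdots\lambda\sS\,e^{s_k\cK}1 .
\end{equation}
Given the entry state, this is the density of $k$ switches after the waiting times $s_0,\dots,s_{k-1}$, followed by $s_k$ years without an event. These functions determine, and are determined by, the conditional law of the record.

\begin{definition}
The \emph{record space} $\cE(z,a)$ is the linear span of the vectors $(\nabla H,\nabla^2H)(z,a)$, where $H$ ranges over the functions (\ref{eq:H}). A point $(z,a)$ is \emph{regular} if $\dim\cE(\cdot,a)$ is constant near $z$.
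\end{definition}

The dimension is bounded and lower semicontinuous, so the regular points form a dense open set.

\begin{theorem}\label{thm:markov}
Let $q=1$, fix $\kappa$ and $f$, and consider the condition
\begin{equation}\label{eq:crit}
(\nabla V_s,\nabla^2V_s)(z,a)\in\cE(z,a)\quad\text{whenever $(s,z)\in\cD$ and $(z,a)$ is regular.}
\end{equation}
\begin{itemize}
\item[(i)] If (\ref{eq:crit}) holds, then every model with $q=1$ and the same observed law has the same $V$ on $\cD$.
\item[(ii)] If (\ref{eq:crit}) fails and $\Sigma$ is positive definite, then there are arbitrarily small, compactly supported changes of $(b,\sigma)$ that preserve the observed law and alter $V$ on $\cD$.
\end{itemize}
For $\kappa=0$, both statements hold for each value of $a$ separately.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:markov}.
\end{proof}

The record space is a feature of the observed law. If it has the full dimension $d(d+3)/2$ on a dense set, then (\ref{eq:crit}) holds for every regime and every outcome. The next two examples have $d=1$ and use $\pi(x)=e^x/(1+e^x)$.

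\begin{example}[A logistic hazard]
Suppose that untreated subjects have constant $b$, constant $\sigma\ne0$ and $\lambda+\mu=\pi$. The first two derivatives of $H_s$ at $s=0$ are $-\pi$ and $-\cK\pi$, and $\cK\pi$ is a cubic polynomial in $\pi$. Hence $\cE(z,0)=\R^2$ except for at most one value of $x$. All means under ``never treat'' are identified, even though the analyst does not know that the coefficients have this form.
\end{example}

\begin{example}[A failure]\label{ex:fail}
Suppose that there are no deaths, treatment is never stopped, and untreated subjects have constant $\sigma$, $\lambda=1+\pi$ and $b=\sigma^2(\pi-\frac12)-1$. Then $\cK1=-1-\pi$ and $\cK\pi=-2\pi$. The time to treatment is a mixture of two exponential distributions that does not involve $\sigma$. The untreated dynamics are therefore not identified.
\end{example}

\subsection{Visits at common ages}

One might expect repeated visits to be at least as useful as a single staggered one. This is false when the dynamics depend on age.

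\begin{proposition}\label{prop:common}
Fix ages $t_0<\dots<t_K$ in $I$, with $K\ge1$. There is an infinite family of models with $q=d=1$ and $\Sigma>0$ that has the following properties.
\begin{itemize}
\item[(i)] Given $(L_{t_0},A_{t_0})$, the joint law of the covariates at all the visits and of the entire record after $t_0$ is the same in all the models.
\item[(ii)] Under ``never treat,'' the transition law from $t_0$ to $t_1$ differs between any two of the models.
\item[(iii)] Each model has $\cE(z,0)=\R^2$ for all $z$, so one staggered measurement identifies that transition law.
\end{itemize}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:markov}.
\end{proof}

Thus the Markov property and sequential randomization do not suffice in the design of Zhang, Joffe and Small (2011). Something must take the place of their structural model, and here it is staggering or time homogeneity.

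\section{Identification in the presence of latent states}\label{s:latent}

\subsection{A rank condition and the main identification theorem}

For $q>1$ the covariates are not Markovian, and $J$ may affect both the treatment and the outcome. We use only the functions
\[
F^i_s=e^{s\cL}1(a=i),\qquad i=0,1,\quad 0\le s\le c,
\]
which give the probability of being alive and on treatment $i$ after $s$ years. They are not observable. What we observe is their mixture $\tF^i_s=MF^i_s$, where $M=\operatorname{diag}(M_0,M_1)$. It is the regression on $X$ of
\[
\xi^i_s=1(A_{U+s}=i,\ T>U+s).
\]
Let $\cJ F=(F,\nabla F,\nabla^2F)$, viewed as a vector of length $m=q(d+1)(d+2)$.

\begin{definition}
The \emph{rank condition} holds at $z$ if the vectors $\cJ F^i_s(z)$ span $\R^m$ or, equivalently, if the matrix
\begin{equation}\label{eq:gram}
\Gamma(z)=\sum_{i=0}^1\int_0^cs(c-s)\,\cJ F^i_s(z)\,\cJ F^i_s(z)^T\,ds
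\end{equation}
is nonsingular.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the true model satisfies the following conditions:
\begin{itemize}
\item[(c1)] the rank condition holds on a dense subset of $\Omega$;
\item[(c2)] the rate of starting treatment, $\lambda(z,0,j)$, is positive on $\Omega$;
\item[(c3)] on a dense subset of $\Omega$, $\Sigma(z,a,j)=\Sigma(z,a,k)$ implies $\lambda(z,a,j)=\lambda(z,a,k)$.
\end{itemize}
Then, for every regime and for $U\in I$, the conditional law given $X$ of the counterfactual covariate, treatment and survival history at ages in $I$ is identified. That is, it is the same in every model with the same observed law. The competing model may have a different number of latent states and need not satisfy \emph{(c1)--(c3)}.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Some remarks on the theorem follow.
\begin{itemize}
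\item Sequential randomization implies (c3). In this case the latent process can have any smooth effect on the covariates and on mortality, and can itself respond to the covariates and to treatment.
\item Condition (c3) also holds if the latent states have distinct diffusion matrices on a dense set. Treatment may then depend on $J$ without restriction, so sequential randomization is not needed, even in continuous time.
\item The variable $B$ and the future record play the roles of the two proxies of Miao, Geng and Tchetgen Tchetgen (2018), and are needed at one time only. The proof recovers the generator up to a change of basis, as in spectral methods for hidden Markov models [Hsu, Kakade and Zhang (2012)]. Distinct diffusion matrices fix that basis, much as distinct eigenvalues do in Hu (2008).
\end{itemize}

\subsection{The rank condition holds for almost every hazard}

We next show that the rank condition is the rule, whatever the dimension and the covariate dynamics. ``Almost every'' is meant in the sense of prevalence [Sauer, Yorke and Casdagli (1991)], and the result is a relative of generic observability for differential equations [Aeyels (1981)].

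Let $N=m+2d+2$. Let $\mathcal P$ be the finite-dimensional space of functions $h(x,a,j)$ that are trigonometric polynomials of degree at most $2N$ in each coordinate of $x$.

\begin{theorem}\label{thm:generic}
Take any model with $\inf\operatorname{tr}\Sigma>0$. For Lebesgue almost every $h\in\mathcal P$ with $\mu+h\ge0$, the model in which $\mu$ is replaced by $\mu+h$ satisfies the rank condition at every $z\in\R^{1+d}$. More precisely, for some $\delta>0$, the smallest eigenvalue of $\Gamma(z)$ is at least
\[
\delta(1+|z|)^{-4N-2}\qquad\text{for all }z .
\]
The same holds with $\lambda$ in place of $\mu$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:generic}.
\end{proof}

The positive elements of $\mathcal P$ form an open cone, so $h$ can be taken arbitrarily small. Changing $\mu$ does not disturb sequential randomization, (c2) or (c3). Since $h$ is free of $t$, time homogeneity is also preserved. The statement about $\lambda$ covers studies without deaths.

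\section{Estimation}\label{s:est}

Equation (\ref{eq:idea}) involves second derivatives of regression functions, so one might expect slow rates. We show that averaged causal effects can nevertheless be estimated at the parametric rate.

\subsection{The target and the parameter space}

Fix a regime $(\alpha,\kappa)$, an outcome function $f$ and a horizon $\tau$. Let $w(z)$ be a smooth eligibility weight with compact support, such that $(\tau,z)\in\cD$ on that support. The target is
\[
\psi=E\{w(U,L_U)\,Y_\tau^{\alpha,\kappa}\},
\]
where the superscript denotes the counterfactual outcome. Causal contrasts are differences of such quantities.

Assume that $B$ takes exactly $q$ values, so that $M$ is square. Fix constants $R,R_0,R_1,\dots$, and consider the models $\theta=(b,\sigma,\lambda,\nu,\mu,M,p)$ with the following properties. On $\R^{1+d}$, the derivatives of order $k$ of all components are bounded by $R_k$. Moreover, $E(|U|+|L_U|)\le R$. On $\Omega$,
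\begin{equation}\label{eq:class}
p,\quad|\det M|,\quad\lambda(\cdot,0,\cdot)\quad\text{and the eigenvalues of $\Gamma$ are at least }R^{-1}e^{-R|x|}.
\end{equation}
Let $\Theta$ be either of two classes of such models:
\begin{itemize}
\item[(P1)] all those that satisfy sequential randomization;
\item[(P2)] all those with $|\Sigma(z,a,j)-\Sigma(z,a,k)|\ge R^{-1}e^{-R|x|}$ on $\Omega$ for $j\ne k$.
\end{itemize}
The second class allows unmeasured confounding. By Theorem~\ref{thm:generic}, the requirement on $\Gamma$ holds, for some $R$, for almost every hazard.

\subsection{An explicit formula and an exact linearization}

On $\Omega$, write $\tL=M\cL M^{-1}=\partial_t+\vartheta\cJ$, where $\vartheta(z)$ is a $2q\times m$ matrix. Define $\tilde\Gamma$ by (\ref{eq:gram}) with $\tF$ in place of $F$. Since $\partial_s\tF^i_s=\tL\tF^i_s$,
\begin{equation}\label{eq:ls}
\vartheta=\Bigl\{\sum_{i=0}^1\int_0^cs(c-s)\,(\partial_s\tF^i_s-\partial_t\tF^i_s)(\cJ\tF^i_s)^T\,ds\Bigr\}\tilde\Gamma^{-1}.
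\end{equation}
The generator, in observable coordinates, is thus a least squares coefficient at each $z$.

Let $O$ denote one subject's data, and let $\mathcal W$ be the $L^2$ Sobolev space of order $d+1$ of $\R^{2q}$-valued functions on $\R^{1+d}$. Its elements can be read as functions of $X$. Let $\cH$ be the Hilbert space of triples $g=(g_*,g_0,g_1)$ with $g_*\in\mathcal W$ and $g_i\in L^2([0,c];\mathcal W)$, and put
\[
g[O]=g_*(X)+\sum_{i=0}^1\int_0^cg_i(s,X)\,\xi^i_s\,ds .
\]
By Sobolev embedding, $g[O]=\langle g,\Phi(O)\rangle$ for some $\Phi(O)\in\cH$ whose norm is bounded by a constant. Let $\Phi_\theta=E_\theta\Phi(O)$.

\begin{lemma}\label{lem:lin}
The set $\Theta$ is compact under locally uniform convergence of all derivatives, and $\theta\mapsto\Phi_\theta$ is continuous. There is a continuous map $(\theta,\theta')\mapsto g_{\theta,\theta'}\in\cH$, which depends on its arguments only through $\Phi_\theta$ and $\Phi_{\theta'}$, such that
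\begin{equation}\label{eq:lin}
\psi(\theta)-\psi(\theta')=\langle g_{\theta,\theta'},\Phi_\theta-\Phi_{\theta'}\rangle\qquad\text{for all }\theta,\theta'\in\Theta .
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:est}, where $g_{\theta,\theta'}$ is constructed.
\end{proof}

\subsection{Root-$n$ inference}

Given independent observations $O_1,\dots,O_n$, let $\hat\Phi=n^{-1}\sum_l\Phi(O_l)$. Fix a dense sequence in $\Theta$, and let $\hat\theta$ be its first member for which $\|\hat\Phi-\Phi_{\hat\theta}\|$ is within $1/n$ of the infimum over $\Theta$. This is a minimum kernel distance estimator in the sense of Briol et al.\ (2019). Define the one-step estimator
\[
\hat\psi=\psi(\hat\theta)+\langle g_{\hat\theta,\hat\theta},\hat\Phi-\Phi_{\hat\theta}\rangle .
\]

\begin{theorem}\label{thm:est}
For every $d$ and $q$, and for both \emph{(P1)} and \emph{(P2)}, there is a constant $C$ such that
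\[
\sup_{\theta\in\Theta}E_\theta\{\hat\psi-\psi(\theta)\}^2\le C/n .
\]
Moreover, uniformly over $\Theta$,
\[
\sqrt n\,\{\hat\psi-\psi(\theta)\}=\frac1{\sqrt n}\sum_{l=1}^n\bigl(g_{\theta,\theta}[O_l]-E_\theta g_{\theta,\theta}[O]\bigr)+o_P(1).
\]
The summands are bounded, so the limit is normal. Its variance is consistently estimated by the sample variance of the $g_{\hat\theta,\hat\theta}[O_l]$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

Wald intervals are therefore asymptotically valid whenever the limiting variance is positive.

\section{Conclusion}\label{s:concl}

For confounders that diffuse, adjustment does not require their values at the times of treatment decisions. One staggered measurement and a continuous event record generically identify the g-formula and permit root-$n$ inference. Treatment effects may be random and may be modified by the unobserved path of the covariates. With one further variable from the past, the same is true for a class of non-Markovian processes that includes unmeasured confounding.

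These conclusions rest on the form of the dynamics. We have assumed smooth bounded coefficients, exact measurement at entry and finitely many latent states. Decisions may depend on the past only through the current state, and neither calendar time nor enrollment may affect the dynamics. The assumptions are partly testable, because the regression (\ref{eq:ls}) must fit exactly for all $s$. We do not treat covariates with jumps or latent states with a continuum of values.

Theorem~\ref{thm:est} concerns rates. We have not shown that the estimator is efficient, given an algorithm for the minimization or studied finite samples. Its constant involves $\tilde\Gamma^{-1}$ and can be large when $d$ is large or the model is close to Example~\ref{ex:fail}. Repeated measurements should then be valuable for precision, although they are not needed for identification.

\appendix

\section{Regularity of the Kolmogorov equations}

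\begin{lemma}\label{lem:reg}
Let $\mathcal A$ act on vector-valued functions by
\[
(\mathcal AF)_l=\pm\partial_tF_l+b_l\cdot\nabla F_l+\tfrac12\sigma_l\sigma_l^T:\nabla^2F_l+(ZF)_l,
\]
with a common sign, where $b_l$, $\sigma_l$ and the matrix $Z$ are in $C_b^\infty$. Let $s$ range over a bounded interval.
\begin{itemize}
\item[(i)] For $\phi\in C_b^\infty$, the equation $\partial_sF_s=\mathcal AF_s$, $F_0=\phi$, has a solution $e^{s\mathcal A}\phi$ that is $C_b^\infty$ in $(s,z)$. It is rapid if $\phi$ is rapid. Its bounds depend only on those of $\phi$ and of the coefficients.
\item[(ii)] Fix $s_0$ and $t_0$. A tempered solution on $\{0\le s\le s_0,\ t=t_0\pm(s_0-s)\}$ that vanishes at $s=0$ vanishes on the whole of this set.
\item[(iii)] If $\phi$ and the coefficients converge locally uniformly with uniform $C_b^\infty$ bounds, then the solutions converge locally uniformly with all derivatives.
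\end{itemize}
\end{lemma}

\begin{proof}
If $Z=0$, each component is the expectation of $\phi_l$ along a stochastic flow with $C_b^\infty$ coefficients. Such a flow is smooth in its starting point, and its derivatives have moments of all orders, bounded uniformly in that point [Kunita (1990), Section 4.6]. The solution operator is therefore bounded on each $C_b^k$. Multiplication by $Z$ is also bounded on $C_b^k$, so the Duhamel series in $Z$ converges there and solves the general equation. Derivatives in $s$ are bounded by means of the equation. Conjugating $\mathcal A$ by $\exp\{r(1+|x|^2)^{1/2}\}$, for any real $r$, gives an operator of the same form, and this yields the rapid bounds.

For (ii), conjugate in this way so that the solution and the derivatives in the equation are bounded. It\^o's formula shows that it satisfies the Duhamel integral equation, and Gronwall's inequality shows that it is zero. Part (iii) follows from (i), the Arzel\`a--Ascoli theorem and (ii).
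\end{proof}

The lemma applies to $\cL$, $\cL^\kappa$ and $\cK$, and to their formal adjoints, which we mark with $\dagger$. By (ii), tempered solutions of a backward equation are unique on $\cD$. Throughout the appendices, primes refer to a second model.

\section{Proofs of Theorem~\ref{thm:markov} and Proposition~\ref{prop:common}}\label{app:markov}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
(i) The functions (\ref{eq:H}) are continuous in all their arguments and $p>0$ on $\Omega$. Hence two models with the same observed law have the same functions $H$ on $\Omega$. Since $H_{0,0}=\lambda$ and $\partial_sH_s|_{s=0}=-\lambda-\mu$, they have the same rates there. On $\Omega$, therefore,
\[
\Delta:=\cK'-\cK=\cL'^\kappa-\cL^\kappa=(b'-b)\cdot\nabla+\tfrac12(\Sigma'-\Sigma):\nabla^2 .
\]
Differentiating (\ref{eq:H}) in $s_0$ gives $\cK H=\partial_{s_0}H=\cK'H$. Thus $\Delta$, viewed at $(z,a)$ as a linear functional, annihilates $\cE(z,a)$. By (\ref{eq:crit}), $\Delta V_s=0$ at the regular points, and by continuity on all of $\cD$. So $V$ and $V'$ both solve $\partial_sV=\cL'^\kappa V$ on $\cD$ with initial value $f$. They agree by Lemma~\ref{lem:reg}(ii).

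(ii) Let (\ref{eq:crit}) fail at $(s,z_0,a_0)$. Choose finitely many functions $H$ whose derivatives form a basis of $\cE(z_0,a_0)$. By regularity, they give a basis of $\cE(z,a_0)$ for all $z$ near $z_0$. The orthogonal projection onto $\cE(z,a_0)^\perp$ is therefore smooth near $z_0$. Apply it to $(\nabla V_s,\nabla^2V_s)(z_0,a_0)$ and multiply by a cutoff function. This produces an operator $\Delta=\beta\cdot\nabla+\frac12\Xi:\nabla^2$, acting only at $a=a_0$, with smooth compactly supported coefficients and $\Xi$ symmetric, such that
\[
\Delta H\equiv0\quad\text{for every $H$ in (\ref{eq:H})},\qquad\Delta V_s(z_0,a_0)\ne0 .
\]
For small $\varepsilon>0$, set $b'=b+\varepsilon\beta$ and $\sigma'=(\Sigma+\varepsilon\Xi)^{1/2}\Sigma^{-1/2}\sigma$, and keep the rates and $p$. This is a model with $\cK'=\cK+\varepsilon\Delta$.

Each $H$ solves $\partial_{s_0}H=\cK'H$. Its value at $s_0=0$ is $1$ if $k=0$, and $\lambda\sS H_{s_1,\dots,s_k}$ otherwise. Induction on $k$ and uniqueness give $H'=H$ everywhere, so the observed laws agree. If $V'=V$ on $\cD$, subtracting the two backward equations would give $\Delta V_s(z_0,a_0)=0$, a contradiction.

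For $\kappa=0$, the equations for $V(\cdot,0)$ and $V(\cdot,1)$ are uncoupled, so both arguments apply to each separately.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
Rescale age so that $t_0=0$ and $t_1=1$. The family is indexed by smooth functions $\chi$ with derivative $\dot\chi>0$ and with $\chi(t)=t$ outside $(0,1)$. For $k=1,2,3$, put
\[
\eta_k(t,x)=\exp\{kx-k^2\chi(t)/2-kt\},\qquad\eta=\sum_k\eta_k,\qquad\pi_k=\eta_k/\eta .
\]
For treated subjects, let $\Sigma=b=\dot\chi$ and $\lambda=\mu=0$. For untreated subjects, let
\[
\Sigma=\dot\chi,\qquad b=\dot\chi\sum_kk\pi_k,\qquad\lambda=\pi_1,\qquad\mu=2\pi_2+3\pi_3 .
\]
All the coefficients are in $C_b^\infty$. At $a=0$, differentiation shows that $\cK F=\eta^{-1}(\partial_t+\frac12\dot\chi\,\partial_x^2)(\eta F)$.

Let $\varphi_v$ be the $N(0,v)$ density. For an untreated subject with $L_0=x$, the subdensity of having no event by age $s$ and having $L_s=y$ is
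\begin{equation}\label{eq:mix}
\varphi_{\chi(s)}(y-x)\frac{\eta(s,y)}{\eta(0,x)}=\sum_k\pi_k(0,x)e^{-ks}\varphi_{\chi(s)}\{y-x-k\chi(s)\}.
\end{equation}
At $s=1$, this does not involve $\chi$. Multiplying (\ref{eq:mix}) by $\pi_k(s,y)$ selects its $k$th term. The density of death at $s$ is therefore $\sum_{k=2}^3k\pi_k(0,x)e^{-ks}$, and the density of starting treatment at $s$ and reaching $L_1=y$ is $\pi_1(0,x)e^{-s}\varphi_1(y-x-1)$. A subject treated at age $0$ has transition density $\varphi_1(y-x-1)$. None of these involves $\chi$, and the models coincide after age $1$. This proves (i).

Under ``never treat,'' the killing rate $\lambda$ is removed from $\cK$. By the Feynman--Kac formula, the transition subdensity from age $0$ to age $1$ is (\ref{eq:mix}) at $s=1$, multiplied by
\[
E\exp\int_0^1\pi_1\{t,\,x+\chi(t)(y-x)+W^\circ_{\chi(t)}\}\,dt,
\]
where $W^\circ$ is a Brownian bridge. This factor is continuous in $(x,y)$. Take $x=-ru$ and $y=r(1-u)$ with $0<u<1$, and let $r\to\infty$. The integrand tends to $1$ if $\chi(t)<u$ and to $0$ if $\chi(t)>u$, so the factor tends to $\exp\chi^{-1}(u)$. The counterfactual transition law thus determines $\chi$, which proves (ii).

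Finally, $\cK\pi_k=-k\pi_k$ gives $H_s(z,0)=\sum_ke^{-ks}\pi_k(z)$. So $\cE(z,0)$ contains the derivative vectors of $\pi_1,\pi_2,\pi_3$. Their Wronskian in $x$ is $\eta^{-3}$ times that of $\eta_1,\eta_2,\eta_3$, which never vanishes. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let a second model, with $q'$ latent states, have the same observed law. Then $MF^i_s=M'F'^i_s$ on $\Omega$, by continuity. Let $M'^+$ be the block-diagonal left inverse given by (a4), and put
\[
Q=M'^+M=\operatorname{diag}(Q_0,Q_1).
\]
This matrix is tempered, and $QF^i_s=F'^i_s$. The rows of $M$ and $M'$ sum to one, so $Q1=1$. Also $(M'Q-M)F^i_s=0$, and the vectors $F^i_s(z)$ span $\R^{2q}$ on a dense set by (c1). Hence $M=M'Q$ on $\Omega$.

\emph{Step 1: $Q$ intertwines the factual generators.} In the operator $\cL'Q-Q\cL$, the derivatives of the argument with respect to $t$ cancel. Its value at $F$ is therefore a matrix function times $\cJ F$. Moreover,
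\[
(\cL'Q-Q\cL)F^i_s=\partial_sF'^i_s-Q\,\partial_sF^i_s=0 .
\]
By (c1), that matrix function vanishes on a dense set, and so by continuity
\begin{equation}\label{eq:inter}
\cL'Q=Q\cL\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: $Q$ intertwines the treatment rates.} The terms of (\ref{eq:inter}) that connect $a$ with $1-a$ give
\begin{equation}\label{eq:off}
\lambda'\sS Q=Q\lambda\sS .
\end{equation}
Fix $(z,a)$, write $Q_{lj}$ for the entries of $Q_a$, and show latent states as subscripts. The second-order terms of (\ref{eq:inter}), and (\ref{eq:off}) applied to $1$, give
\begin{equation}\label{eq:two}
Q_{lj}(\Sigma'_l-\Sigma_j)=0,\qquad\lambda'_l=\sum_jQ_{lj}\lambda_j .
\end{equation}
Let $z$ belong to the dense set in (c3). For fixed $l$, all $j$ with $Q_{lj}\ne0$ have the same $\Sigma_j$, and hence the same $\lambda_j$. Since the row sums to one, this common value is $\lambda'_l$. Thus $\lambda'Q=Q\lambda$ on a dense set, and so on $\Omega$.

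\emph{Step 3: $Q$ does not depend on treatment.} Every row of $Q_0$ has a nonzero entry. Step 2 and (c2) therefore give $\lambda'(z,0,l)>0$ for all $l$. By Step 2 and (\ref{eq:off}), $\lambda'(\sS Q-Q\sS)=0$. The rows with $a=0$ now give $Q_0=Q_1$. Hence $Q$ commutes with $\sS$, and with the map $\sS_\alpha F(z,a,j)=F(z,\alpha,j)$.

\emph{Step 4: the counterfactual laws.} We have $\cL^\kappa=\cL+(\kappa-\lambda)(\sS-1)$, and $Q$ commutes with multiplication by any function of $(z,a)$. Steps 1--3 give $\cL'^\kappa Q=Q\cL^\kappa$. By Lemma~\ref{lem:reg}(ii), $e^{s\cL'^\kappa}Q=Qe^{s\cL^\kappa}$ on $\cD$.

The counterfactual finite-dimensional distributions given $X$ are determined by the functions
\[
M\sS_\alpha\,e^{s_1\cL^\kappa}f_1\,e^{s_2\cL^\kappa}f_2\cdots e^{s_k\cL^\kappa}f_k\,1,\qquad(s_1+\dots+s_k,z)\in\cD,
\]
where the $f_l(z,a)\in C_b^\infty$ act by multiplication. Write $M=M'Q$, move $Q$ to the right through each factor, and use $Q1=1$. The result is the same expression for the second model. \qed

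\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}

Let $\cL_h$ be the perturbed generator. Take $\phi=1$ if $\mu$ is perturbed, and $\phi=1(a=1)$ if $\lambda$ is perturbed. Put $\gamma_k=\cL_h^k\phi$, and form the $m\times N$ matrix
\[
G(z)=(\cJ\gamma_1,\cJ\gamma_3,\dots,\cJ\gamma_{2N-1})(z).
\]
These objects are defined whatever the sign of $h$. It suffices to prove an almost sure statement when $h$ is uniform on an arbitrary centered ball of $\mathcal P$, for the $L^2$ norm over a period. On such a ball, $G$ is bounded and Lipschitz in $z$, uniformly in $h$.

\emph{Step 1: triangular structure.} In both cases, $\gamma_1$ is $\pm h$ plus a function free of $h$, with a sign that depends only on $a$. The second-order part of $\cL_h$ acts on each component $(a,j)$ separately, and $h$ enters $\cL_h$ only in its zero-order part. Induction on $k$ gives, for $r=0,1,2$,
\begin{equation}\label{eq:tri}
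\nabla^r\gamma_k(z)=\pm\nabla^r\{\tfrac12\Sigma(z):\nabla^2\}^{k-1}h(x)+P_{k,r}.
\end{equation}
Here $\Sigma(z)$ is held fixed during differentiation. The remainder $P_{k,r}$ is a polynomial, with $C_b^\infty$ coefficients, in the derivatives of $h$ of order less than $2k-2+r$.

The first term in (\ref{eq:tri}) is a linear map from the derivatives of order $2k-2+r$ to those of order $r$. In each component, its transpose multiplies a homogeneous polynomial of degree $r$ in $v\in\R^d$ by the nonzero polynomial $\pm(v^T\Sigma v/2)^{k-1}$. The transpose is injective, so the map is onto. Its smallest singular value is bounded below, because $\Sigma$ stays in a compact set of nonzero matrices. Finally, for odd $k$ and $r=0,1,2$, the orders $2k-2+r$ are all different and are at most $4N-2$.

\emph{Step 2: $G(z)$ has a bounded density.} The map from $h\in\mathcal P$ to its derivatives of order at most $4N-2$ at $x$ is onto. For $d=1$ this follows from a Vandermonde determinant, and in general from taking tensor products. These derivatives therefore have a bounded density with bounded support. By translation invariance, their law does not depend on $x$.

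This law is at most a constant times one under which the derivatives of different orders are independent and uniform on balls. Under the latter law, Step 1 shows that each block $\nabla^r\gamma_k(z)$ of $G(z)$ has a uniformly bounded conditional density, given the derivatives of lower order. Those derivatives determine all the preceding blocks. Hence $G(z)$ has a density that is bounded uniformly in $z$.

\emph{Step 3: a union bound.} Since $G(z)$ is bounded and has a bounded density, $P\{|\zeta^TG(z)|\le\varepsilon\}\le C\varepsilon^N$ for every unit vector $\zeta\in\R^m$. The product of a unit cube in $\R^{1+d}$ and the unit sphere has an $\varepsilon$-net of $O(\varepsilon^{-d-m})$ points. By the Lipschitz property, the probability that $|\zeta^TG(z)|\le\varepsilon$ somewhere on this product is at most
\[
C\varepsilon^{N-d-m}=C\varepsilon^{d+2}.
\]
Take $\varepsilon=\delta/(1+|v|)$ on the cube at $v\in\mathbb Z^{1+d}$. The sum of the probabilities is $O(\delta^{d+2})$. Letting $\delta\downarrow0$, we find that almost every $h$ has a $\delta_1>0$ with
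\begin{equation}\label{eq:low}
|\zeta^TG(z)|\ge\delta_1/(1+|z|)\qquad\text{for all $z$ and all unit vectors $\zeta$.}
\end{equation}

\emph{Step 4: from $G$ to $\Gamma$.} Fix such an $h$, and let $y(s)=\zeta^T\cJ e^{s\cL_h}\phi(z)$. Then $y^{(k)}(0)=\zeta^T\cJ\gamma_k(z)$, and $y^{(2N)}$ is uniformly bounded on $[0,c]$ by Lemma~\ref{lem:reg}. By (\ref{eq:low}), some derivative of order at most $2N-1$ at zero has absolute value at least $\varepsilon=\delta_1N^{-1/2}/(1+|z|)$. Taylor's theorem and the equivalence of norms on polynomials give, for $\ell\le\min(1,c/2)$,
\[
\Bigl\{\int_0^1u\,y(\ell u)^2\,du\Bigr\}^{1/2}\ge c_1\varepsilon\ell^{2N-1}-C\ell^{2N},
\]
with constants $c_1>0$ and $C$ that are free of $z$ and $\zeta$. Taking $\ell$ to be a small multiple of $\varepsilon$ yields $\int_0^cs(c-s)y(s)^2ds\ge c_2\varepsilon^{4N+2}$ with $c_2>0$. The function $e^{s\cL_h}\phi$ is either $F^0_s+F^1_s$ or $F^1_s$, so this integral is at most $2\zeta^T\Gamma(z)\zeta$. \qed

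\section{Proofs of Lemma~\ref{lem:lin} and Theorem~\ref{thm:est}}\label{app:est}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
By Lemma~\ref{lem:reg}(iii), $F^i_s$ and $\Gamma$ are continuous in $\theta$, so the constraints defining $\Theta$ are closed. The moment bound ensures that limits of the densities $p$ integrate to one. Compactness follows from the Arzel\`a--Ascoli theorem, and continuity of $\Phi_\theta$ from Scheff\'e's lemma.

All the bounds below are uniform in $\theta$ and $\theta'$. By (\ref{eq:class}), the functions $1/p$, $M^{-1}$, $1/\lambda(\cdot,0,\cdot)$ and $\Gamma^{-1}$ are tempered on $\Omega$. Hence so is $\vartheta$. Since $\cJ F$ is a tempered matrix times $\cJ(MF)$, so is $\tilde\Gamma^{-1}$.

A tilde on an operator denotes conjugation by $M$, as in $\tL$. With $\tV_s=MV_s$,
\[
\psi(\theta)=\int w\,p^T\tilde\sS_\alpha\tV_\tau\,dz,\qquad\tL^\kappa=\tL+(\kappa-\tilde\lambda)(\tilde\sS-1).
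\]
Call a quantity \emph{controlled} if it is expressed at each $z\in\Omega$ as a linear function of $(\vartheta-\vartheta')(z)$, with tempered coefficients that depend continuously on $(\theta,\theta')$.

\emph{Step 1: $\tilde\lambda-\tilde\lambda'$ is controlled.} The part of $\tL$ that connects $a$ with $1-a$ is the matrix $\tilde\lambda\tilde\sS$, whose entries are entries of $\vartheta$. Under (P1), $\tilde\lambda$ is the diagonal matrix of its row sums, which proves the claim.

Under (P2), put $Q=M'^{-1}M$, fix $(z,a)$, and use the notation of (\ref{eq:two}). The quantities
\[
e_{lj}=Q_{lj}(\Sigma'_l-\Sigma_j),\qquad e_l=\lambda'_l-\sum_kQ_{lk}\lambda_k
\]
are controlled. Indeed, they come from the second-order coefficients and the off-diagonal row sums of $M'^{-1}(\tL'-\tL)M=\cL'Q-Q\cL$. We have $Q1=1$ and
\[
Q_{lk}e_{lj}-Q_{lj}e_{lk}=Q_{lj}Q_{lk}(\Sigma_k-\Sigma_j).
\]
It follows that
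\begin{equation}\label{eq:alg}
Q_{lj}(\lambda'_l-\lambda_j)=Q_{lj}e_l+\sum_{k\ne j}\frac{\lambda_k-\lambda_j}{|\Sigma_k-\Sigma_j|^2}\,(\Sigma_k-\Sigma_j):(Q_{lk}e_{lj}-Q_{lj}e_{lk}),
\end{equation}
where the norm is the Frobenius norm. The left side is an entry of $M'^{-1}(\tilde\lambda'-\tilde\lambda)M$, which proves the claim.

\emph{Step 2: the counterfactual operators.} The nonzero blocks of $\tilde\sS$ are $D=M_0M_1^{-1}$ and $D^{-1}$. Those of $\tilde\sS_\alpha$ are the identity and one of these two. Let $\tilde\lambda_0$ be the block of $\tilde\lambda$ at $a=0$. The entries of $\tilde\lambda_0D$ are entries of $\vartheta$, and
\begin{align*}
D-D'&=\tilde\lambda_0^{-1}\{(\tilde\lambda_0D-\tilde\lambda'_0D')-(\tilde\lambda_0-\tilde\lambda'_0)D'\},\\
D^{-1}-D'^{-1}&=-D^{-1}(D-D')D'^{-1},\\
\tL^\kappa-\tL'^\kappa&=(\vartheta-\vartheta')\cJ-(\tilde\lambda-\tilde\lambda')(\tilde\sS-1)+(\kappa-\tilde\lambda')(\tilde\sS-\tilde\sS').
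\end{align*}
Thus $\tilde\sS_\alpha-\tilde\sS'_\alpha$ and the coefficients of $\tL^\kappa-\tL'^\kappa$ are controlled.

\emph{Step 3: from $\psi$ to $\vartheta$.} Put $\rho_0=w\,\tilde\sS_\alpha^Tp$ and
\[
\rho_s=(M^T)^{-1}e^{s(\cL^\kappa)^\dagger}(M^T\rho_0),\qquad0\le s\le\tau .
\]
By Lemma~\ref{lem:reg}, $\rho_s$ is rapid. The ages in its support lie among those of $w$, shifted by $s$, and hence in a fixed compact set $I_0\subset I$. Since $\partial_s\rho_s=(\tL^\kappa)^\dagger\rho_s$,
\[
\frac d{ds}\int\rho_s^T\tV'_{\tau-s}\,dz=\int\rho_s^T(\tL^\kappa-\tL'^\kappa)\tV'_{\tau-s}\,dz,
\]
while $\int\rho_s^T\tV_{\tau-s}\,dz$ is constant in $s$. Also $\tV_0=\tV'_0=f$. Therefore
\begin{align*}
\psi(\theta)-\psi(\theta')={}&\int w\,(p-p')^T\tilde\sS'_\alpha\tV'_\tau\,dz+\int w\,p^T(\tilde\sS_\alpha-\tilde\sS'_\alpha)\tV'_\tau\,dz\\
&+\int_0^\tau\!\!\int\rho_s^T(\tL^\kappa-\tL'^\kappa)\tV'_{\tau-s}\,dz\,ds .
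\end{align*}
Insert the expressions from Steps 1 and 2, and collect the coefficients of $\vartheta-\vartheta'$. The last two terms become $\int\operatorname{tr}\{\omega^T(\vartheta-\vartheta')\}\,dz$, where $\omega$ is a rapid $2q\times m$ matrix function that vanishes for $t\notin I_0$.

\emph{Step 4: from $\vartheta$ to observable moments.} The two backward equations give
\[
(\vartheta-\vartheta')\cJ\tF^i_s=(\partial_s-\tL')(\tF^i_s-\tF'^i_s).
\]
Put $u^i_s=s(c-s)\,\omega\,\tilde\Gamma^{-1}\cJ\tF^i_s$ and $v^i_s=-(\partial_s+\tL'^\dagger)u^i_s$. The definition of $\tilde\Gamma$ and integration by parts give
\begin{align*}
\int\operatorname{tr}\{\omega^T(\vartheta-\vartheta')\}\,dz
&=\sum_i\int_0^c\!\!\int(u^i_s)^T(\partial_s-\tL')(\tF^i_s-\tF'^i_s)\,dz\,ds\\
&=\sum_i\int_0^c\!\!\int(v^i_s)^T(\tF^i_s-\tF'^i_s)\,dz\,ds .
\end{align*}
There are no boundary terms, because $u^i_s$ is rapid and vanishes at $s=0$, at $s=c$ and for $t\notin I_0$. With products and quotients of vectors taken entrywise, define $g_{\theta,\theta'}$ by
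\begin{equation}\label{eq:gdef}
g_i(s,\cdot)=v^i_s/p,\qquad g_*=w\,\tilde\sS'_\alpha\tV'_\tau-\sum_i\int_0^cg_i(s,\cdot)\,\tF'^i_s\,ds .
\end{equation}
We have $p(\tF-\tF')=(p\tF-p'\tF')-(p-p')\tF'$ and
\[
\langle g,\Phi_\theta\rangle=\int g_*^Tp\,dz+\sum_i\int_0^c\!\!\int g_i^T(p\tF^i_s)\,dz\,ds .
\]
Together these give (\ref{eq:lin}).

\emph{Step 5: continuity and invariance.} The functions in (\ref{eq:gdef}) are uniformly rapid and vanish for $t\notin I_0$. By Lemma~\ref{lem:reg}(iii), they and their derivatives depend continuously on $(\theta,\theta')$ at each point. Dominated convergence gives continuity in $\cH$.

Suppose that two members of $\Theta$ have the same $\Phi$. They then share $p$ and $\tF$ on $\Omega$, and hence $\vartheta$, by (\ref{eq:ls}). By Steps 1 and 2, they share $\tilde\lambda$, $D$ and $\tL^\kappa$. They also share $\rho$, and $\tV$ on $\cD$. To see this, transform these functions to the latent coordinates of either model and apply Lemma~\ref{lem:reg}(ii).

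The only other ingredient of $g$ is the linear map defined by (\ref{eq:alg}) under (P2). For the two models in question, all the $e_{lj}$ and $e_l$ vanish. The $\Sigma_j$ are distinct, so at each $(z,a)$ the invertible matrix $Q$ between the models is a permutation matrix. Their $M$, $\Sigma$ and $\lambda$ thus differ only by a relabeling of the latent states. The map from $\vartheta-\vartheta'$ to $\tilde\lambda-\tilde\lambda'$ given by (\ref{eq:alg}) is unchanged when the states of either argument are relabeled. So $g_{\theta,\theta'}$ depends only on $\Phi_\theta$ and $\Phi_{\theta'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Put $\delta_n=2\|\hat\Phi-\Phi_\theta\|+1/n$. Since $\hat\Phi$ is a mean of independent bounded elements of a Hilbert space, $E_\theta\delta_n^2\le C/n$. By the choice of $\hat\theta$, both $\|\hat\Phi-\Phi_{\hat\theta}\|$ and $\|\Phi_\theta-\Phi_{\hat\theta}\|$ are at most $\delta_n$. By (\ref{eq:lin}),
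\begin{equation}\label{eq:err}
\hat\psi-\psi(\theta)=\langle g_{\hat\theta,\hat\theta},\hat\Phi-\Phi_{\hat\theta}\rangle-\langle g_{\theta,\hat\theta},\Phi_\theta-\Phi_{\hat\theta}\rangle .
\end{equation}
The map $g$ is bounded on the compact set $\Theta^2$, so $|\hat\psi-\psi(\theta)|\le C\delta_n$. This proves the risk bound.

Next, let
\[
\varepsilon(\delta)=\sup\bigl\{\|g_{\theta',\theta'}-g_{\theta,\theta}\|+\|g_{\theta,\theta'}-g_{\theta,\theta}\|:\ \theta,\theta'\in\Theta,\ \|\Phi_\theta-\Phi_{\theta'}\|\le\delta\bigr\}.
\]
The expression inside the supremum is continuous on $\Theta^2$ and vanishes when $\Phi_\theta=\Phi_{\theta'}$. By compactness, $\varepsilon(\delta)\to0$ as $\delta\to0$. Replacing both functions $g$ in (\ref{eq:err}) by $g_{\theta,\theta}$ gives
\[
\bigl|\hat\psi-\psi(\theta)-\langle g_{\theta,\theta},\hat\Phi-\Phi_\theta\rangle\bigr|\le\varepsilon(\delta_n)\,\delta_n=o_P(n^{-1/2}),
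\]
uniformly over $\Theta$. This is the stated expansion. Finally,
\[
\sup_O\bigl|g_{\hat\theta,\hat\theta}[O]-g_{\theta,\theta}[O]\bigr|\le C\varepsilon(\delta_n)=o_P(1),
\]
so the variance estimator is consistent by the law of large numbers.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbring, J. H. and van den Berg, G. J. (2003). The nonparametric identification of treatment effects in duration models. \emph{Econometrica} \textbf{71} 1491--1517.

Aeyels, D. (1981). Generic observability of differentiable systems. \emph{SIAM J. Control Optim.} \textbf{19} 595--603.

arXiv:2612.19814 (2026). On the identifiability of autonomous stochastic differential equations from time marginals. Preprint.

arXiv:2612.37289 (2026). From exit pairs to finite data: Sharp minimax reconstruction for one-dimensional diffusions. Preprint.

Bal, G. and Uhlmann, G. (2013). Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions. \emph{Comm. Pure Appl. Math.} \textbf{66} 1629--1652.

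Briol, F.-X., Barp, A., Duncan, A. B. and Girolami, M. (2019). Statistical inference for generative models with maximum mean discrepancy. arXiv:1906.05944.

Hsu, D., Kakade, S. M. and Zhang, T. (2012). A spectral algorithm for learning hidden Markov models. \emph{J. Comput. System Sci.} \textbf{78} 1460--1480.

Hu, Y. (2008). Identification and estimation of nonlinear models with misclassification error using instrumental variables: A general solution. \emph{J. Econometrics} \textbf{144} 27--61.

Jewell, N. P. and Nielsen, J. P. (1993). A framework for consistent prediction rules based on markers. \emph{Biometrika} \textbf{80} 153--164.

Joffe, M. M. and Robins, J. M. (2009). Controlling the future: Revised assumptions and methods for causal inference with repeated measures outcomes. Working paper.

Kunita, H. (1990). \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge Univ. Press.

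Lok, J. J. (2008). Statistical modeling of causal effects in continuous time. \emph{Ann. Statist.} \textbf{36} 1464--1507.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} \textbf{105} 987--993.

Ohlendorff, J. S., R{\o}ysland, K., Munch, A. and Gerds, T. A. (2026). Identification of causal effects under treatment-assigned-at-visit interventions in continuous time. arXiv:2612.07370.

Pennig, L., Mogensen, S. W. and Kilbertus, N. (2026). Instrumental variables in continuous-time stochastic processes. arXiv:2611.07674.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math. Modelling} \textbf{7} 1393--1512.

Ryalen, P. C., Stensrud, M. J. and R{\o}ysland, K. (2026). On causal inference with marked point process data. arXiv:2604.12977.

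Rytgaard, H. C., Gerds, T. A. and van der Laan, M. J. (2022). Continuous-time targeted minimum loss-based estimation of intervention-specific mean outcomes. \emph{Ann. Statist.} \textbf{50} 2469--2491.

Sauer, T., Yorke, J. A. and Casdagli, M. (1991). Embedology. \emph{J. Stat. Phys.} \textbf{65} 579--616.

Sun, J. and Crawford, F. W. (2022). Causal identification for continuous-time stochastic processes. arXiv:2211.15934.

Sun, J. and Crawford, F. W. (2023). The role of discretization scales in causal inference with continuous-time treatment. arXiv:2306.08840.

Wendland, J., Freitag, N. and Kschischo, M. (2026). Observable neural ODEs for identifiable causal forecasting in continuous time. arXiv:2604.26070.

Woodbury, M. A. and Manton, K. G. (1977). A random-walk model of human mortality and aging. \emph{Theor. Popul. Biol.} \textbf{11} 37--48.

Yashin, A. I. and Manton, K. G. (1997). Effects of unobserved and partially observed covariate processes on system failure: A review of models and estimation strategies. \emph{Statist. Sci.} \textbf{12} 20--34.

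Ying, A., Miao, W., Shi, X. and Tchetgen Tchetgen, E. J. (2023). Proximal causal inference for complex longitudinal studies. \emph{J. R. Stat. Soc. Ser. B} \textbf{85} 684--704.

Zhang, M., Joffe, M. M. and Small, D. S. (2011). Causal inference for continuous-time processes when covariates are observed only at discrete times. \emph{Ann. Statist.} \textbf{39} 131--173.

\endgroup
\end{document}
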